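# An electroweak parton shower with next-to-leading logarithmic accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak boson emission is part of the major event generators, but no electroweak shower has so far been shown to resum next-to-leading logarithms (NLL). This contribution constructs one that does. It evolves the isospin amplitude, including $\gamma/Z$ interference, and produces events of equal positive weight. For any process with well-separated hard legs it is shown analytically to be NLL accurate for the exclusive rate and for inclusive rates with identified flavours, including their Bloch–Nordsieck violating logarithms.

## 1 Introduction

Event generators increasingly treat $W$ and $Z$ bosons as shower radiation. The overview [1] listed this as one of three directions of parton shower development, after first implementations in Pythia 8 and Sherpa [2]. Complete sets of polarised splittings followed [3] and are now part of Vincia [4] and Herwig [5]. These showers are built on collinear branchings. Ref. [4] names soft interference and Bloch–Nordsieck violation among the effects left out, and to my knowledge no electroweak shower has been shown to be NLL accurate. QCD showers, by contrast, have reached NLL and NNLL accuracy [6], and coherent QED radiation has recently joined them at NLL [7].

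There are three obstacles. Weak charges are observed, so that soft emission changes flavours and makes different Born amplitudes interfere. The beams are not isospin singlets, so that real and virtual double logarithms do not cancel [8]. Finally, the symmetry is broken, and the difference between $M_W$ and $M_Z$ matters at NLL. Analytic resummation copes with all three, for exclusive [9, 10] and inclusive rates [11, 12], but does not produce events.

The natural framework for a shower is amplitude evolution [13], whose electroweak building blocks were studied in [14]. Its soft part was recently sampled with positive probabilities for final-state QCD [15], using quantum jumps [16]. The following adds non-singlet beams, hard collinear branchings and the boson masses, and proves the accuracy of the resulting shower.

## 2 Electroweak logarithms

Consider two incoming legs $i=1,2$ and outgoing legs $i=3,\dots,n$, with all transverse momenta and invariants set by a scale $Q$. Let $L=\ln(Q/M_W)$, and let $\alpha$ stand for the electroweak and top Yukawa couplings. The strong coupling is set to zero, and QED radiation below $M_W$ is left to an ordinary shower.

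Let $V$ be the space of one-particle states of the unbroken theory, including helicity. Incoming legs take values in its dual. The Born amplitude $\psi_0$ is an $SU(2)\times U(1)$ invariant vector in the product of these spaces, assumed bounded within the cuts.

The generators $T^A$ include a factor $\sqrt{\alpha_A/\pi}$, with two-loop running couplings in the scheme that absorbs the two-loop cusp term [17]. Write
$$T_i\cdot T_j=\sum_AT_i^AT_j^A,\qquad C_i=T_i\cdot T_i,\qquad t_i^AX=[T_i^A,X].$$
Above $M_Z$ the sum runs over all four bosons. In the *window* $M_W<\mu<M_Z$ it runs over $W^1,W^2$ and $\gamma$ only.

Let $K(z,\phi):V\to V\otimes V$ be the massless splitting amplitude, with measure $d\ln k_T\,dz\,d\phi/2\pi$ and the first daughter carrying the fraction $z$. It commutes with the gauge group. For an incoming leg, the indices of the parent and the first daughter are interchanged. Define $P(z)X=\int\frac{d\phi}{2\pi}K^\dagger(X\otimes1)K$. This kernel is $O(\alpha/z)$ at small $z$ and obeys the standard relations
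$$P(z)X\underset{z\to1}{=}\frac{2\,T\cdot XT}{1-z}+O(\alpha),\qquad \frac12\int_{1/2}^{1-\delta}\!dz\,P(z)1=C\ln\frac1\delta+\gamma+O(\alpha\delta). \tag{1}$$
Here $\gamma$ is the one-loop collinear anomalous dimension, for example $-3C/4$ for a light fermion. With $b=\gamma-i\eta\pi C/2$, the regularised kernel has the moments
$$\mathcal P_NX=\int_0^1dz\Big[z^{N-1}P(z)X-\frac{2\,T\cdot XT}{1-z}\Big]-b^\dagger X-Xb. \tag{2}$$
The parameter $\eta\in\{0,1\}$ switches the Coulomb phases off or on.

**Exclusive rates.** The NLL amplitude solves $\partial\psi/\partial\ln\mu=\Gamma\psi$ from $\psi(Q)=\psi_0$ down to $M_W$, with
$$\Gamma=\begin{cases}\frac12\sum_{i\ne j}T_i\cdot T_j\ln\frac{\mu^2}{|s_{ij}|}+\sum_ib_i+i\eta\pi J^2, & \mu>M_Z,\\[3pt] \sum_iC_i\ln(Q/\mu), &\mu<M_Z,\end{cases} \tag{3}$$
where $s_{ij}=2p_i\cdot p_j$ and $J=T_1+T_2$. For $\eta=1$ the first line is the anomalous dimension of [10], with its imaginary part rewritten by charge conservation. The second line collects the logarithmic part of the $W$ matching at $M_Z$ and the QED running down to $M_W$.

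**Inclusive rates.** At $M_W$ the beams are described by positive semidefinite, integrable matrix densities $f_1(x),f_2(x)$. A photon, for instance, has $B$–$W^3$ interference entries. Outgoing leg $i$ carries the *tag* $\sum x^{N_i-1}O_i$. The sum runs over its collinear fragments with momentum fractions $x$, and $O_i$ projects on chosen mass eigenstates. An unobserved jet corresponds to $O_i=1$, $N_i=2$.

The cross section is $\int d\Phi\,\langle\psi_0|X(Q)|\psi_0\rangle$, where $X(M_W)=f_1\otimes f_2\otimes O_3\otimes\dots\otimes O_n$ and
$$\frac{\partial X}{\partial\ln\mu}=\begin{cases}\Big[\sum_i\mathcal P_i-\frac12\sum_{i\ne j}t_i\cdot t_j\ln\frac{\mu^2}{|s_{ij}|}\Big]X+i\eta\pi[J^2,X], &\mu>M_Z,\\[3pt] -\sum_it_i\cdot t_i\,\ln(Q/\mu)\,X, &\mu<M_Z.\end{cases} \tag{4}$$
Here $\mathcal P_i$ is the convolution regularised as in (2). Its real term is $\int\frac{dz}zP(z)X(x_i/z)$ for a beam and $\int dz\,z^{N_i-1}P(z)X(zp_i)$ for an outgoing leg.

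For $\eta=0$, eq. (4) is the sum of the soft and collinear evolution of [11] in operator notation. For example, two isospin triplets have $t_1\cdot t_2=-2\alpha_2/\pi$ and three have $t_i\cdot t_j=-\alpha_2/\pi$, which gives the angular logarithms found there. The soft anomalous dimensions of [11] contain no $i\pi$ terms. Setting $\eta=1$ adds the phases induced by (3). They couple the two beams, in line with the violation of factorisation discussed in [18].

Each $O_i$ decomposes into *channels* of definite isospin, third component and hypercharge. On a channel $t\cdot t$ is a number $\lambda(\mu)\ge0$. Define
$$S(\mu)=\int_{M_W}^\mu d\ln k\,\lambda(k),\qquad \Sigma(\mu)=\int_{M_Z}^\mu d\ln k\,S(k).$$
The moments are taken with $N_i\geq2$ and $N_i>1+S(Q)$ in each channel.

Accuracy is counted for $\alpha\to0$ at fixed $\alpha L$. As usual, two evolutions agree at NLL if their boundary values differ by $O(\alpha)$ and their kernels, at fixed moments, differ by terms whose integral over $\ln\mu$ is $O(\alpha)$.

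**Result.** *For either value of $\eta$, the shower of Secs. 3–5 has the following properties.*

*(a) It ends after finitely many branchings with probability one, and all events have the same positive weight.*

*(b) Its rate for events without any branching agrees with (3) at NLL.*

*(c) Its tagged inclusive rates agree with (4) at NLL.*

## 3 Coherent emission

The first stage of the shower is ordered in the transverse momentum $\mu$ relative to the beams and runs from $Q$ to $M_W$. Its state consists of a list of partons, the fractions $x_1,x_2$, and an unnormalised vector $\psi$ in the product of the partons' spaces.

Directions are written as $w=y+i\phi$, with $d^2w=dy\,d\phi/2\pi$. Fix a radius $R\le1$ such that the discs of radius $R$ around the outgoing hard legs are disjoint. Choose $Q$, still of the order of the hard scale, so that $\ln(x_{1,2}\sqrt s/Q)>|y_i|+R$ for all these legs. Set
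$$\delta=\max(\alpha,\mu/Q)\ \text{ above }M_Z,\qquad \delta=1\ \text{ in the window},\qquad Y_i=\ln\frac{\delta\,x_i\sqrt s}{\mu}.$$
The discs then lie within $-Y_2<y<Y_1$ throughout the evolution. The currents are
$$\begin{aligned}j_1&=-\Theta(0<y<Y_1),\qquad j_2=\Theta(-Y_2<y<0),\\ j_i&=\tfrac12\coth\frac{w-w_i}2-\tfrac12\,\mathrm{sgn}\,y-\frac{\Theta(|w-w_i|<R)}{w-w_i}\quad(i\ge3).\end{aligned} \tag{5}$$
The first $m$ emitted partons radiate with the same outgoing current, restricted to $-Y_2<y<Y_1$, and later ones have $j_i=0$. The number $m$ is arbitrary but finite.

A soft boson is emitted, without recoil, by the operator
$$E_w=\sum_{A,\pm}\Big(\sum_ij_i^\pm(w)\,T_i^A\Big)\otimes|A,\pm\rangle,\qquad j^+=j,\quad j^-=j^*, \tag{6}$$
with measure $d\ln\mu\,d^2w$. Outside the discs and within the rapidity range one has $|j_i-j_j|^2=k_T^2\,p_i\cdot p_j/(2\,p_i\cdot k\;p_j\cdot k)$. There (6) is the exact eikonal current of the radiating partons, including all interference.

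Two identities for $G_{ij}=\int d^2w\,\mathrm{Re}(j_i^*j_j)$ will be needed. The helicity sum replaces $j_i^*j_j$ by twice its real part, and $G$ is symmetric. Hence $\frac12\int d^2w\,E_w^\dagger E_w=\sum_{ij}G_{ij}T_i\cdot T_j$, and
$$\int d^2w\Big[E_w^\dagger XE_w-\tfrac12\{E_w^\dagger E_w,X\}\Big]=-\sum_{ij}G_{ij}\,t_i\cdot t_j\,X \tag{7}$$
for any $X$ that does not act on the new boson. If $X$ acts only on the hard legs, all commutators with emitted partons vanish. Only $i,j\le n$ then contribute, whatever has been emitted before. This double commutator is familiar from soft gluon evolution at finite $N_c$ [19].

The second identity is, for distinct hard legs,
$$G_{ii}+G_{jj}-2G_{ij}=\ln\frac{|s_{ij}|}{\kappa_i\kappa_j},\qquad \kappa_{1,2}=\frac\mu\delta,\quad \kappa_i=p_{Ti}R\ \ (i\ge3). \tag{8}$$
It is a form of the azimuthal averaging behind angular ordering [20].

To prove it, note that $g(w)=\ln|2\sinh(w/2)|$ is the potential of a unit point charge on the cylinder, with azimuthal average $|y|/2$. Let $\sigma_i$ be a unit charge spread uniformly over the circle $y=Y_1$, $y=-Y_2$ or $|w-w_i|=R$, respectively. By the mean value property, $j_i-j_j=(\partial_y-i\partial_\phi)\,g*(\sigma_i-\sigma_j)$. Integration by parts gives
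$$\int d^2w\,|j_i-j_j|^2=2g_{ij}-g_{ii}-g_{jj},\qquad g_{ij}=\iint g\,d\sigma_i\,d\sigma_j.$$
For outgoing $i\neq j$, the same property and the azimuthal average give
$$\begin{gathered}2g_{ij}=\ln\frac{s_{ij}}{p_{Ti}p_{Tj}},\quad g_{ii}=\ln R,\quad g_{11}=g_{22}=0,\\ 2g_{1i}=Y_1-y_i,\quad 2g_{2i}=Y_2+y_i,\quad 2g_{12}=Y_1+Y_2.\end{gathered}$$
Inserting $s_{1i}=x_1\sqrt s\,p_{Ti}e^{-y_i}$, $s_{2i}=x_2\sqrt s\,p_{Ti}e^{y_i}$ and $s_{12}=x_1x_2s$ yields (8).

On invariant vectors $\sum_iT_i=0$, so (8) implies
$$\frac12\sum_{i\ne j}T_i\cdot T_j\ln\frac{\mu^2}{|s_{ij}|}=\sum_{ij}G_{ij}\,T_i\cdot T_j+\sum_iC_i\ln\frac{\kappa_i}\mu. \tag{9}$$
The same holds with $T\to t$ on invariant operators. The positive emission process (6) thus carries the entire angular dependence of (3) and (4), with no error of order $R^2$.

## 4 Backward evolution

Initial-state showers use the parton densities to guide their branchings [21]. The same idea, known for open quantum systems as a Doob transform [22], applies to amplitudes.

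In addition to (6), a beam may branch backwards with the operator $K(z,\phi)$ and measure $d\ln\mu\,(dz/z)\,d\phi/2\pi$, for $x_i<z<1-\delta$. This replaces $x_i$ by $x_i/z$ and adds an outgoing parton of transverse momentum $\mu$. Denote both kinds of branching by $E_\xi$, with measure $d\ln\mu\,d\xi$. Between branchings, $\partial\psi/\partial\ln\mu=\Gamma_S\psi$ with
$$\Gamma_S=\sum_{ij}G_{ij}\,T_i\cdot T_j+\Lambda_1+\Lambda_2+i\eta\pi J^2,\qquad\Lambda_i=C_i\ln\frac1\delta+b_i. \tag{10}$$
In the window only the first term is kept. Above $M_Z$ all these operators commute with the gauge group, so $\psi$ remains invariant there.

Take an operator $X$ on the hard legs, measured at $M_W$, and sum its expectation value over all branchings below $\mu$. The sum is $\langle\psi|X(\mu)|\psi\rangle$, where
$$\frac{\partial X}{\partial\ln\mu}=\int d\xi\,E_\xi^\dagger XE_\xi-\Gamma_S^\dagger X-X\Gamma_S.$$
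The series converges because all kernels are bounded for $\mu\ge M_W$. By (7), this equation closes exactly on the hard legs:
$$\frac{\partial X}{\partial\ln\mu}=-\sum_{i,j\le n}G_{ij}\,t_i\cdot t_jX+\sum_{i=1,2}\Big[\int_{x_i}^{1-\delta}\frac{dz}zP_i(z)X\Big(\frac{x_i}z\Big)-\Lambda_i^\dagger X-X\Lambda_i\Big]+i\eta\pi[J^2,X]. \tag{11}$$

The currents (5) were chosen so that $G_{11}=Y_1$, $G_{22}=Y_2$ and $G_{12}=0$. Apart from its last term, (11) is therefore solved by $F=f_1\otimes f_2\otimes1$, with
$$\frac{\partial f_i}{\partial\ln\mu}=\int_x^{1-\delta}\frac{dz}zP(z)f_i\Big(\frac xz\Big)-\Lambda_i^\dagger f_i-f_i\Lambda_i-Y_i\,t\cdot t\,f_i. \tag{12}$$
These densities stay positive semidefinite. Indeed $-Y\,t\cdot t\,f=2Y\,T\cdot fT-Y\{C,f\}$ with $Y\ge0$, so their iterative solution is a sum of terms $M^\dagger fM$.

The last term of (11) has zero expectation value for $X=F$. On an invariant $\psi$, $J^2$ equals the squared total charge of the outgoing partons, which commutes with $F$. No two-beam distribution is therefore needed, even with Coulomb phases.

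Define $h(\psi)=\langle\psi|F|\psi\rangle\ge0$, evaluated at the current $\mu,x_1,x_2$. Born events are generated with density $h(\psi_0)\,d\Phi$ at $\mu=Q$, and branchings with probability
$$d\mathrm{Prob}=d\ln\mu\;d\xi\;\frac{h(E_\xi\psi)}{h(\psi)}. \tag{13}$$
By the two preceding paragraphs, $dh/d\ln\mu=\int d\xi\,h(E_\xi\psi)$ between branchings. The probability of not branching between two scales is thus the ratio of the values of $h$ at those scales. Along a history these ratios and the factors (13) telescope. Each history is generated with density
$$d\Phi\prod(d\ln\mu\,d\xi)\;\langle\psi|F(M_W)|\psi\rangle, \tag{14}$$
where $\psi$ is the final unnormalised vector. This is exactly its contribution to the sum that led to (11), so no event weight is required.

The same telescoping expresses the cross section for at least $k$ branchings as an integral over $k$ ordered scales. It involves bounded kernels and the integrable $f_i$, and is therefore at most $c'c^k/k!$, with constants independent of $k$. The first stage thus ends with probability one.

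Bloch–Nordsieck violation enters through the normalisation $h(\psi_0)$. For example, at fixed coupling and double-logarithmic accuracy, (12) suppresses the product of two triplet densities by $\exp[-\frac{\alpha_2}{2\pi}\ln^2(s/M_W^2)]$, as found in [8].

## 5 Jet evolution

The radiation inside the discs is generated by angular-ordered branching [20]. Every outgoing parton starts a tree at $q=p_TR$ and evolves downwards in $q$. While $q>M_Z$ it can branch in two ways.

1. It splits with amplitude $K(z,\phi)$ and measure $d\ln q\,dz\,d\phi/2\pi$, for $z\ge\frac12$ and $k_T=z(1-z)q>M_Z$. The couplings are taken at $k_T$. The daughters continue from $zq$ and $(1-z)q$.
2. It emits a soft $W$ or photon with $k_T$ in the window, with amplitude $\sum_{A,\pm}T^A\otimes|A,\pm\rangle$ and measure $d\ln q\,d\ln k_T\,d\phi/2\pi$. This boson takes no recoil, does not branch and is not counted in the tags.

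Between branchings the amplitude decays at the rate $\Lambda(q)$, defined as half the total branching operator minus $i\eta\pi C/2$. By (1),
$$\Lambda(q)=\int_{M_W}^qd\ln k\,C(k)+b+O(\alpha^2+\alpha M_Z/q). \tag{15}$$
Once $q\le M_Z$, the parton is projected on the mass eigenstates.

A splitting conserves the sum of the $q$ values and leaves both daughters above $M_Z$. A tree therefore has fewer than $p_TR/M_Z$ splittings. Emissions of the second kind have a bounded rate, so trees are finite. Since $\Lambda+\Lambda^\dagger$ is the total branching operator, the amplitudes $\langle\tau|$ of the finished trees satisfy $\sum_\tau|\tau\rangle\langle\tau|=1$.

The trees can consequently be generated one line at a time. A line receives its density matrix $\rho$ from (14), contracted with the branches already finished and traced over the others. If $\Delta$ is its no-branching operator, it survives with probability $\mathrm{tr}(\Delta\rho\Delta^\dagger)$. It branches according to $\mathrm{tr}(K\rho K^\dagger)$, with $\rho$ evolved and normalised, and likewise for the soft emission. This is the recursion used for spin correlations [23], with a state-dependent Sudakov factor as for $\gamma/Z$ mixing in [3]. All probabilities are non-negative and normalised, which completes the proof of (a).

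It remains to compute the operator $D(q)$ whose expectation value is the mean tag of a tree. Fix one channel. The splittings commute with the gauge group, and the soft emissions contribute the number $-S(M_Z)$, so the channel is preserved. Let $\Lambda_0$ be $\Lambda$ without its window part. Then $D(M_Z)=O$ and
$$\frac{dD}{d\ln q}=\int_{z(1-z)q>M_Z}\!\!dz\,z^{N-1}P(z)D(zq)-\Lambda_0^\dagger D-D\Lambda_0-S(M_Z)D. \tag{16}$$
The integral covers both $z>\frac12$ and $z<\frac12$, because either daughter may contain the tagged particle. The claim is that
$$D(q)=e^{-\Sigma(q)}\big[u(q)+O(\alpha)\big],\qquad \frac{du}{d\ln q}=\mathcal P_{N-S(q)}\,u,\qquad u(M_Z)=O. \tag{17}$$

Put $D=e^{-\Sigma}U$. The real term of (16) acquires the factor $e^{\Sigma(q)-\Sigma(zq)}$. Since $0\le\lambda=O(\alpha)$,
$$0\le S(q)\ln\frac1z-\big[\Sigma(q)-\Sigma(zq)\big]\le c\,\alpha\ln^2z.$$
The factor is thus at most $z^{-S(q)}$, and equals it up to relative order $\alpha\ln^2z$. All $z$ integrals converge at zero because $N>1+S$.

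Now write $U(zq)=U(q)+[U(zq)-U(q)]$, and separate the pole at $z=1$ in the first part. With $k=(1-z)q$, the pole gives $2\int_{M_Z}^qd\ln k\;T\cdot UT$, with the couplings at $k$. Together with the integral in (15) and the last term of (16) this makes $-S(q)U$, which cancels the derivative of $e^{-\Sigma}$. In the remaining integrable terms the couplings may be moved to $q$, at a cost $O(\alpha^2)$. Hence
$$\frac{dU}{d\ln q}=\mathcal P_{N-S(q)}U+\int dz\,z^{N-1}e^{\Sigma(q)-\Sigma(zq)}P(z)\big[U(zq)-U(q)\big]+O\big(\alpha^2+\alpha(M_Z/q)^a\big)\|U\|. \tag{18}$$
Here $a=\min(1,N-1-S(Q))>0$ accounts for the two ends of the $z$ range.

The bracket in (18) is at most $\ln(1/z)\sup\|U'\|$, where the prime is $d/d\ln q$ and suprema are taken over scales below $q$. The integral is therefore $O(\alpha)\sup\|U'\|$. For small $\alpha$, (18) then gives $\sup\|U'\|\le c\,\alpha\sup\|U\|$, and Gronwall's inequality bounds $U$ at fixed $\alpha L$. It follows that the integral is $O(\alpha^2)$. The last two terms of (18) thus integrate to $O(\alpha^2L+\alpha)=O(\alpha)$, and a second use of Gronwall's inequality proves (17).

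## 6 Logarithmic accuracy

**Events without branchings.** By (9), the generator (3) exceeds $\Gamma_S$ above $M_Z$ by
$$\sum_{i\ge3}\big[C_i\ln(\kappa_i/\mu)+b_i\big].$$
This operator is a number on each multiplet. It commutes with all generators and can be applied after the first stage. By (15), the no-branching exponent of tree $i$ is
$$\int_{M_Z}^{\kappa_i}d\ln q\,\Lambda(q)=\int_{M_Z}^{Q}d\ln\mu\Big[C_i\ln\frac{\kappa_i}\mu+b_i\Big]+L\int_{M_W}^{M_Z}d\ln\mu\,C_i+O(\alpha),$$
where $\kappa_i\sim Q$ was used. The first term supplies the missing operator. The second supplies the outgoing legs' share of the second line of (3).

In the window, $G_{11}$ and $G_{22}$ are the only entries of $G$ that grow with $L$. There $\Gamma_S=(C_1+C_2)\ln(Q/\mu)+O(\alpha)$, which supplies the beams' share. Both window factors act after the symmetric evolution, as (3) requires. Together with (14), this proves (b).

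**Tagged rates.** The trees of the partons emitted in the first stage sum to the identity. By (14), the shower's tagged rate is therefore exactly $\int d\Phi\,\langle\psi_0|X(Q)|\psi_0\rangle$, where $X$ solves (11) with
$$X(M_W)=f_1\otimes f_2\otimes D_3(\kappa_3)\otimes\dots\otimes D_n(\kappa_n).$$

Above $M_Z$, both (4) and (11) commute with the gauge group, and $\psi_0$ is invariant. Only the invariant part of $X$ matters, so (9) may be used. It turns the first line of (4) into
$$\frac{\partial X}{\partial\ln\mu}=-\sum_{ij}G_{ij}\,t_i\cdot t_jX+\sum_i\Big[\mathcal P_i-t_i\cdot t_i\ln\frac{\kappa_i}\mu\Big]X+i\eta\pi[J^2,X]. \tag{19}$$

For a beam, $\ln(\kappa_i/\mu)=\ln(1/\delta)$. The bracket in (19) differs from that in (11) only by the subtracted splitting kernel on $1-\delta<z<1$. Its moments are $O(\alpha\delta)$, and
$$\int d\ln\mu\;\alpha\delta\le\alpha(1+\alpha L)=O(\alpha).$$

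For an outgoing leg, the bracket in (19) commutes with $t_i^A$, and $G$ does not depend on that leg's energy. The bracket therefore commutes with the rest of (19) at all scales and can be solved first. In one channel, including the leg's window factor, this means solving
$$\frac{\partial\mathcal D(\mu;\kappa)}{\partial\ln\mu}=\Big[\mathcal P-\lambda(\mu)\ln\frac\kappa\mu\Big]\mathcal D,\qquad \mathcal D(M_Z;\kappa)=e^{-S(M_Z)\ln(\kappa/M_Z)}\,O.$$
The boundary value differs from that implied by (4) only by $O(\alpha)$ in the exponent. The real term of $\mathcal P$ evaluates $\mathcal D$ at $z\kappa$, so substitution shows that the exact solution is
$$\mathcal D(\mu;\kappa)=e^{-\Sigma(\mu)-S(\mu)\ln(\kappa/\mu)}\,u(\mu),$$
with the same $u$ as in (17). Since $\kappa_i\sim Q$, it follows that $\mathcal D(Q;\kappa_i)$ and $D_i(\kappa_i)$ agree to relative order $\alpha$ in every channel.

Finally, in the window the terms $G_{11}$ and $G_{22}$ of (11) give the beams' share of the second line of (4). The other terms integrate to $O(\alpha)$ and contain only the $t_i^A$. They commute with the symmetric part of the jet evolution and hence amount to an $O(\alpha)$ change of the boundary value. This proves (c). Neither (b) nor (c) depends on the choice of $R$ or $m$.

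## 7 Conclusions

Electroweak radiation can be showered at NLL accuracy with events of equal positive weight. One algorithm gives both the matrix-valued Sudakov factor of exclusive rates and the Bloch–Nordsieck violating logarithms of inclusive ones. This includes their angular dependence, $\gamma/Z$ interference and the splitting between $M_W$ and $M_Z$, for any number of hard legs. The only distributions needed are the matrix-valued densities (12) of the individual beams.

The result has limits. The anomalous dimensions (3) and (4) are inputs, and it is not claimed that their phases exhaust the violation of factorisation. The accuracy statements concern these two classes of observables, and not non-global observables, event shapes or soft boson multiplicities. They refer to the shower variables: a final momentum reshuffling is needed to account for recoil, and it is not analysed here. The shower has not been implemented or tested numerically. Such an implementation, and its interleaving with QCD, are the natural next steps.
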